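\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\FF}{{\cal F}}
\newcommand{\HH}{{\cal H}}
\newcommand{\eps}{{\varepsilon}}

\begin{document}
\title{A simple implicit representation of sparse hereditary families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An implicit representation of a family of graphs gives the vertices of
each member binary labels, in such a way that two labels suffice to
tell whether their vertices are adjacent. Alon proved that a hereditary
family with at most $2^{(1/4-\eps)n^2}$ members on $n$ vertices has
such a representation with labels of $O(n^{1-1/d}\log n)$ bits for some
integer $d$, and that for each $d>1$ there is a family for which this
bound is nearly optimal. His proof relies on spanning trees with low
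crossing number, on Haussler's packing lemma and on the projective norm
graphs. In this note we give a short self-contained proof that needs
none of these. The labels are read off an arbitrary partition of the
vertices into blocks of a suitable size, and their length is bounded by
the Sauer-Perles-Shelah Lemma alone. Tightness follows from a union
bound.
\end{abstract}

\section{Introduction}

Let $\FF$ be a hereditary family of graphs, that is, one closed under
isomorphism and under deletion of vertices. Write $\FF_n$ for the set
of its members with vertex set $\{1,\ldots,n\}$, and call
$f(n)=|\FF_n|$ its speed. We say that $\FF$ has an implicit
representation of size $\ell(n)$ if the vertices of each $G\in\FF_n$
can be given labels of $\ell(n)$ bits so that a single rule, which does
not depend on $G$, decides from the labels of two vertices whether they
are adjacent. This notion goes back to Kannan, Naor and Rudich
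\cite{KNR}. Since a graph can be reconstructed from its $n$ labels,
\begin{equation}
\label{e1}
f(n)\leq 2^{n\ell(n)}.
\end{equation}

Bonamy, Esperet, Groenland and Scott \cite{BEGS} showed that the lower
bound on $\ell(n)$ given by (\ref{e1}) is asymptotically attained when
$f(n)=2^{\Omega(n^2)}$. For sparser families it can be far from the
truth: Hatami and Hatami \cite{HH} found, for each $\delta>0$, a
hereditary family of speed $2^{O(n\log n)}$ that needs labels of
$n^{1/2-\delta}$ bits. Alon \cite{Al} proved that a power of $n$ can
nevertheless always be saved over the trivial bound $O(n)$.

\begin{theo}
\label{t11}
(i) For every $\eps>0$ there is an integer $d\geq 1$ such that each
hereditary family of speed $f(n)\leq 2^{(1/4-\eps)n^2}$ has an implicit
representation of size $O(n^{1-1/d}\log n)$. In particular, by
(\ref{e1}), its speed is $2^{o(n^2)}$.

\noindent
(ii) For every integer $d>1$ there is a hereditary family of speed
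$2^{o(n^2)}$ whose smallest implicit representation has size
$\Theta(n^{1-1/d}\log n)$.
\end{theo}

Here, as in \cite{Al}, the hypothesis of (i) is used at a single even
value $n=2r$. It may thus be assumed only for $n\geq n_0$, in which
case $d$ depends on $n_0$, as it must by (ii). Part (ii) appears in
\cite{Al} with a gap of $\log n$ between the two bounds. The form above
also follows from the more general results of Bonnet, Duron, Sylvester,
Zamaraev and Zhukovskii \cite{BDSZZ}.

The proof in \cite{Al} orders the vertices so that every neighborhood
is a union of few intervals. The order comes from Welzl's theorem on
spanning trees with low crossing number \cite{We}, proved by iterative
reweighting, together with Haussler's packing lemma \cite{Ha}. The
later papers \cite{BDSZ} and \cite{CMY} rely on such orders as well.
Our purpose is to show that no special order is needed. Cut the vertex
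set into blocks arbitrarily, and for each block list the sets in which
neighborhoods meet it. Each vertex records which of these sets it sees
in every block, and which of the sets of its own block contain it. This
is the whole construction.

The closest earlier argument is that of Alon, Balogh, Bollob\'as and
Morris \cite[Theorem 2]{ABBM}, who use such blocks and the
Sauer-Perles-Shelah Lemma to count the graphs in a sparse hereditary
family. What we add to it in proving (i) is the observation that the
data they count can be distributed among the vertices, with each
adjacency determined by the shares of its two ends. Tabulating patterns
on small blocks is also the idea of the Four Russians method
\cite{ADKF}, and has been combined with the same lemma in the distance
oracles of \cite{FMW} and \cite{LW}. A bound with the corresponding
exponent for the total size of a partition into complete bipartite
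graphs is due to Krapivin, Przybocki, Sanhueza-Matamala and
Subercaseaux \cite[Theorem 39]{KPSS}, see also \cite{CMY}. For (ii) we
replace the norm graphs of \cite{ARS} by random graphs, following the
approach of \cite{BDSZZ} in a case where the computation is very short.

This proof of Theorem \ref{t11} gives $d=r+1$, whereas the one in
\cite{Al} gives $d=r$. The theorem does not specify $d$, but we show
that this value too can be obtained from arbitrary blocks, by halving
some of them. The \emph{trace} of a vertex $u$ on a set of vertices $A$
is the set $N(u)\cap A$ of its neighbors in $A$. A graph is
\emph{$U(k,r)$-free} if every set $A$ of $r$ vertices has a subset
which is the trace on $A$ of fewer than $k$ vertices outside $A$. This
is a restatement of the definition in \cite{Al}, and the precise
estimate obtained there is the following.

\begin{theo}
\label{t12}
For all fixed $k,d\geq 1$, the family of $U(k,d)$-free graphs has an
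implicit representation of size $O(n^{1-1/d}\log n)$.
\end{theo}

Both theorems are proved in the next section. The proof of the first
does not use the second.

\section{Proof}

A family $\HH$ of sets shatters a set $A$ if each subset of $A$ has the
form $S\cap A$ with $S\in\HH$. Our only tool is the Sauer-Perles-Shelah
Lemma \cite{Sa}, whose standard proof we recall.

\begin{lemma}
\label{l21}
If a family $\HH$ of subsets of an $s$-element set shatters no set of
size $r$, then $|\HH|\leq\sum_{i<r}\binom{s}{i}$.
\end{lemma}

\noindent
{\bf Proof:}\, This is clear if $r=0$, when $\HH$ is empty, or if
$s=0$. Otherwise fix an element $x$, let
$\HH'=\{S\setminus\{x\}:S\in\HH\}$, and let $\HH''$ consist of those
$S\in\HH'$ for which both $S$ and $S\cup\{x\}$ lie in $\HH$. Then
$|\HH|=|\HH'|+|\HH''|$, the family $\HH'$ shatters no $r$-set, and
$\HH''$ shatters no $(r-1)$-set. Apply induction on $s$ and Pascal's
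identity. \hfill $\Box$
\vspace{0.2cm}

The next lemma plays the role of \cite[Lemma 2.1]{Al}.

\begin{lemma}
\label{l22}
Let $k,r,s\geq 1$ and let $B$ be a set of at most $s$ vertices in a
$U(k,r)$-free graph. There is a list of at most $rs^{r-1}$ subsets of
$B$ that contains the traces on $B$ of all but at most
$(k+r)\binom{s}{r}$ vertices. In particular, for fixed $k$ and $r$
there are only $O(s^r)$ distinct traces on $B$.
\end{lemma}

\noindent
{\bf Proof:}\, For each $r$-set $A\subseteq B$ choose a subset which is
the trace on $A$ of fewer than $k$ vertices outside $A$, and hence of
fewer than $k+r$ vertices altogether. Discard all these vertices. The
traces on $B$ of the remaining vertices shatter no $r$-set, so by Lemma
\ref{l21} there are at most $\sum_{i<r}\binom{s}{i}\leq rs^{r-1}$ of
them. \hfill $\Box$
\vspace{0.2cm}

\noindent
{\bf Proof of Theorem \ref{t11}(i):}\,
Fix $r\geq 1$ such that the speed bound holds at $n=2r$. Then
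$f(2r)<2^{r^2}$, and this forces each $G\in\FF$ to be $U(r,r)$-free.
Indeed, suppose that every subset of $A=\{a_1,\ldots,a_r\}$ is the
trace of at least $r$ vertices outside $A$. Then any sequence of $r$
subsets of $A$ is the sequence of traces of some distinct vertices
$b_1,\ldots,b_r\notin A$, and the graphs induced on
$a_1,\ldots,a_r,b_1,\ldots,b_r$, numbered in this order, are $2^{r^2}$
different members of $\FF_{2r}$.

Put $d=r+1$ and $t=\lceil n^{1/d}\rceil$. Given $G\in\FF_n$, split its
vertices arbitrarily into $q=\lceil n/t\rceil$ blocks $B_1,\ldots,B_q$
of size at most $t$. Let $T_{i,1},T_{i,2},\ldots$ be all the distinct
traces on $B_i$. By Lemma \ref{l22} there are $O(t^{d-1})$ of them. The
label of a vertex $v\in B_i$ consists of
\begin{itemize}
\item[(a)] the number $i$;
\item[(b)] one bit for each $j$, telling whether $v\in T_{i,j}$;
\item[(c)] for each $h\leq q$, the index $j$ for which
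$N(v)\cap B_h=T_{h,j}$.
\end{itemize}
To decide whether $u$ and $v$ are adjacent, read $i$ from part (a) of
the label of $v$, and then read from part (c) of the label of $u$ the
index $j$ with $N(u)\cap B_i=T_{i,j}$. The two vertices are adjacent
exactly when $v\in T_{i,j}$, and this is bit number $j$ in part (b) of
the label of $v$. The length of a label is
$O(t^{d-1}+q\log n)=O(n^{1-1/d}\log n)$. \hfill $\Box$
\vspace{0.2cm}

\noindent
{\bf Proof of Theorem \ref{t11}(ii):}\,
Let $\FF$ be the hereditary family of all graphs in which, for every
$m\geq 1$, any $m$ vertices span fewer than $2dm^{2-1/d}$ edges. Number
the vertices of $G\in\FF_n$ by repeatedly removing one of minimum
degree. Each vertex has fewer than $4dn^{1-1/d}$ later neighbors, and
as in \cite{KNR} we label it by its own number and theirs. This is a
representation of size $O(n^{1-1/d}\log n)$, so $f(n)=2^{o(n^2)}$ by
(\ref{e1}).

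For the lower bound let $n$ be large, and put $N=\binom n2$,
$p=n^{-1/d}$ and $M=\lfloor pN\rfloor$. Choose a graph with $M$ edges
on $\{1,\ldots,n\}$ uniformly at random. Any $s$ given pairs are all
edges with probability at most $(M/N)^s\leq p^s$. Let $1\leq m\leq n$
and $s=\lceil 2dm^{2-1/d}\rceil$. The probability that some $m$
vertices span at least $s$ edges is at most
$$
\binom nm\left(\frac{em^2p}{2s}\right)^{s}
\leq\left(\frac{en}{m}\right)^m
\left(\frac{e}{4d}\left(\frac mn\right)^{1/d}\right)^{s}
\leq\left(e\left(\frac{e}{4d}\right)^d\right)^m<3^{-m},
$$
where we used $s\geq dm$ and $e(e/4d)^d\leq e^3/64<1/3$. Since
$\sum_{m\geq 1}3^{-m}=1/2$, at least half of the graphs with $M$ edges
lie in $\FF_n$. Therefore
$$
f(n)\geq\frac12\binom NM\geq\frac12\,p^{-M}
=2^{\Omega(n^{2-1/d}\log n)},
$$
and by (\ref{e1}) every implicit representation has size
$\Omega(n^{1-1/d}\log n)$. \hfill $\Box$
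\vspace{0.2cm}

Theorem \ref{t11} is now proved. To get the exponent in Theorem
\ref{t12}, and with it $d=r$ above, we use the shorter lists of Lemma
\ref{l22}. A vertex whose trace on a block is not listed passes to the
two halves of that block.
\vspace{0.2cm}

\noindent
{\bf Proof of Theorem \ref{t12}:}\,
If $d=1$, each vertex has fewer than $k$ neighbors or fewer than $k$
non-neighbors. Its label gives its own number, says which case holds,
and lists these vertices. Assume that $d\geq 2$, and consider a
$U(k,d)$-free graph on the vertices $0,\ldots,m-1$, where $m\leq n$. We
first find a set $W$ of at least $m/2$ vertices, and labels of
$O(m^{1-1/d}\log n)$ bits that determine the adjacency of every pair
meeting $W$.

Let $t$ be the largest power of $2$ not exceeding $m^{1/d}$. For
$s\in\{1,2,4,\ldots,t\}$ and $0\leq i<m/s$, the block $(s,i)$ consists
of the vertices $v$ with $\lfloor v/s\rfloor=i$. We call $s$ its order.
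Attach to each block the list given by Lemma \ref{l22} with this $s$
and with $r=d$. Say that $u$ \emph{misses} a block if its trace on the
block is not in the list, and let $a(u)$ be the number of blocks that
$u$ misses. Blocks of order $1$ are never missed, as $\binom 1d=0$.
There are at most $2m/s$ blocks of order $s$, so
$$
\sum_u a(u)\leq\sum_{s}\frac{2m}{s}\,(k+d)s^d\leq 4(k+d)\,m\,t^{d-1}.
$$
Hence $W=\{u: a(u)\leq 8(k+d)t^{d-1}\}$ has at least $m/2$ elements.

Every vertex $v$ records $m$, its own number, and whether it lies in
$W$. For each block containing $v$ and each set in the list of that
block, it also records one bit telling whether $v$ belongs to the set.
There are at most $\sum_s ds^{d-1}\leq 2dt^{d-1}$ such bits.

A vertex $u\in W$ records more. Start with the partition into blocks of
order $t$, and as long as $u$ misses one of the current blocks, replace
that block by the one or two blocks of half its order that it contains.
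This takes at most $a(u)$ steps, and ends with a partition of the
vertices into at most $\lceil m/t\rceil+a(u)=O(m^{1-1/d})$ blocks, none
missed by $u$. For each of them $u$ records the name $(s,i)$ and the
position of its trace in the list, using $O(\log n)$ bits. Given the
label of any other vertex $v$, find the block of this partition that
contains $v$. The label of $u$ points to a set in its list, and the
label of $v$ tells whether $v$ lies in that set, that is, whether $u$
and $v$ are adjacent.

Now apply this to the given graph on $n$ vertices, delete $W$, and
repeat with the remaining graph, which is again $U(k,d)$-free, until no
vertex is left. Each vertex keeps the labels from all the rounds in
which it took part. The adjacency of two vertices is read from the
first round in which one of them belongs to $W$. At most $n/2^j$
vertices remain after $j$ rounds, so the total length of a label is
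$$
O\Bigl(\sum_{j\geq 0}(n/2^j)^{1-1/d}\log n\Bigr)=O(n^{1-1/d}\log n),
$$
as required. \hfill $\Box$

\section{Problem}

Suppose we know only that every set of $s$ vertices carries $O(s^d)$
distinct traces, for some fixed $d>1$. The labels in the proof of
Theorem \ref{t11}(i) then have length $O(n^{1-1/(d+1)}\log n)$, while
spanning trees with low crossing number give $O(n^{1-1/d}\log n)$. Our
proof of Theorem \ref{t12} does not cover this more general setting, as
it needs the short lists of Lemma \ref{l22}. Is there an equally direct
construction that does?

One may also ask whether the logarithm in Theorem \ref{t12} is needed
when $d>1$. For $k>(d-1)!$ the norm graphs give the lower bound
$\Omega(n^{1-1/d})$, see \cite{Al}. The family used for Theorem
\ref{t11}(ii) does not decide the question, since for no $k$ are all
its members $U(k,d)$-free.

\end{document}
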